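\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\pp}{{\mathrm{pp}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\setcounter{tocdepth}{1}
\title[Zariski decomposition of plurisubharmonic singularities]
{Zariski decomposition of planar plurisubharmonic singularities}
\author{Claude}
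\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularities that are forced on a positive closed
$(1,1)$ current by lower bounds for its Lelong numbers at the points,
ordinary or infinitely near, of a complex surface. The currents in a
given class that satisfy the bounds have a fixed part, carried by a
pluripolar set. Once this part is removed, nothing is forced beyond
concavity on the valuative tree. The surface is arbitrary and the
Monge-Amp\`ere masses may be infinite. We deduce answers to two
questions of Favre and Jonsson. First, we characterize the measures on
the valuative tree that come from plurisubharmonic germs. Second, a
representable infinitely singular valuation is represented by a unique
extremal current exactly when its skewness is infinite. The fixed part
need not be a divisor: we construct two valuations, neither of which is
representable, although their sum is. In the absence of a fixed part we
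obtain an interpolation theorem in every dimension.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
A plurisubharmonic (psh) function near the origin in $\C^2$ has a Lelong
number at every infinitely near point. Favre and Jonsson~\cite{FJ}
assembled these numbers into a concave function on the valuative tree
$\cV$, the \emph{tree transform}, and into its Laplacian, a positive
measure called the \emph{tree measure}. Concave functions of this kind,
or \emph{tree potentials}, make sense over the ring of formal power
series, and one may think of them as formal singularities.

Two questions about the passage from formal to actual singularities were
left open in~\cite[Section~6.2]{FJ}. Which measures on $\cV$ are tree
measures of psh functions? And when does an infinitely singular
valuation, that is, a Puiseux series with unbounded denominators,
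determine a unique extremal current? The only obstruction found
in~\cite{FJ} is that a tree measure has no atom at a divergent formal
curve.

We answer both questions by solving a more general interpolation
problem. Let $X$ be any complex surface. Fix a real number $a(\nu)$ for
every divisorial valuation $\nu$ centered at a point of $X$. Consider
the set $\cL$ of positive closed $(1,1)$ currents $T$ in a given
Bott-Chern class such that $\nu(T)\ge a(\nu)$ for all $\nu$, and suppose
that it is not empty. Our main result, Theorem~\ref{T-main}, says that
$\cL$ behaves like a linear system. It has a \emph{fixed part} $S$, the
largest positive closed current carried by a pluripolar set that is
contained in all its members. Moreover, for every $\nu$ centered at a
point $p$,
\begin{equation*}
  \min_{T\in\cL}\nu(T)=\nu(S)+P_p(a-g_S)(\nu),
\end{equation*}
and a single current attains all these minima. Here $g_S(\nu)=\nu(S)$,
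and $P_p$ denotes the least tree potential at $p$ above a given
function. For a big class on a compact K\"ahler surface and $a=0$, the
current $S$ is the negative part of the Zariski
decomposition~\cite{Zar,Bou}. Let us mention four consequences and
complements.

First, if a current puts no mass on pluripolar sets, then its
singularities can be lowered at will, independently at all points
(Corollary~\ref{C-lower}). For instance, any nonnegative function below
its Lelong numbers is the Lelong function of a cohomologous current.

Second, a measure $\rho$ on $\cV$ is the tree measure of a psh germ iff,
on some ball, its potential can be dominated on finite sets by divisors
of bounded area, and $\rho$ dominates the tree measure of the resulting
fixed part (Theorem~\ref{T-repr}).

Third, the fixed part accounts for all the mass that $\rho$ puts on the
set where its potential is infinite (Theorem~\ref{T-polar}). This
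extends the fact that Lelong numbers detect the curves in the Siu
decomposition. It follows that a valuation of infinite skewness is
represented by at most one extremal current. An infinitely singular
valuation of finite skewness is always represented by infinitely many
(Theorem~\ref{T-unique}).

Fourth, curves alone do not explain the fixed part. We construct two
infinitely singular valuations such that the sum of their Dirac masses
is a tree measure, while neither Dirac mass is
(Theorem~\ref{T-example}). Thus representability cannot be tested one
valuation at a time. Our criterion involves the fixed part, and we do
not reduce it to a condition on Puiseux coefficients.

\smallskip
Formal psh functions in all dimensions were introduced by Boucksom,
Favre and Jonsson~\cite{BFJ}. On compact K\"ahler manifolds,
Xia~\cite{Xia} proved that every nef and big b-divisor comes from a
current. Locally, Green functions with prescribed singularities were
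studied by Rashkovskii~\cite{R1,R2}, and their decreasing limits are
controlled by Cegrell's theory~\cite{Ceg} as long as the Monge-Amp\`ere
masses stay bounded. In these settings a finite volume or a finite mass
keeps track of the singularities. No such quantity is available for a
general germ. Kiselman's attenuation~\cite{Kis} does apply to all
currents, but it lowers all Lelong numbers by the same amount. The
pluripolar part of a current goes back to~\cite{BT2,BEGZ}, and
McCleerey~\cite{McC} has studied currents carried by pluripolar sets as
analogs of divisors. A third problem raised in~\cite{FJ}, an exact
formula for Monge-Amp\`ere masses, has a negative answer, see~\cite{LX}.
We only use the cases of it that are proved in~\cite{FJ}.

\smallskip
The idea of the proof is to compare two infinite masses. We approximate
the least singular element of $\cL$ by solutions of problems with
finitely many constraints. If the limit is more singular than it should
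be, then one more constraint can be added without changing the limit.
This raises the Monge-Amp\`ere mass of each approximant by a definite
amount. By Stokes' formula the increase can be read on a spherical
shell, where it tends to zero unless the limit current charges a
pluripolar set.

Sections~\ref{S-tree} and~\ref{S-psh} contain the facts that we need on
the valuative tree and on psh functions. The comparison of masses is
carried out in Section~\ref{S-excess}, and the fixed part is constructed
in Section~\ref{S-fixed}. In Section~\ref{S-polar} we relate polar
subsets of $\cV$ to pluripolar subsets of $\C^2$. The two questions are
answered in Section~\ref{S-repr}, and the example occupies
Section~\ref{S-example}. Finally, Section~\ref{S-higher} extends
Corollary~\ref{C-lower} to all dimensions. We do not have a full
decomposition there, since fixed parts then occur in several
codimensions.

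%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The valuative tree}\label{S-tree}
We recall some material from~\cite{FJtree,FJ} and add three lemmas.
Statements in~\cite{FJ} are numbered as in the arXiv version.

\subsection{Valuations}
Let $p$ be a point of a complex surface and $\fm$ the maximal ideal of
$\cO_p$. The valuative tree $\cV=\cV_p$ consists of the valuations
$\nu:\cO_p\to[0,\infty]$ with $\nu(\fm)=1$. It is a compact tree, rooted
at the multiplicity valuation $\nu_\fm$ and parameterized by the
skewness $\alpha:\cV\to[1,\infty]$. We write
$\mu\cdot\nu=\alpha(\mu\wedge\nu)$.

A branch $C$ of multiplicity $m(C)$ defines an end $\nu_C$ of infinite
skewness. If $\phi$ is an equation of $C$, then
$\nu(\phi)=m(C)\,\nu\cdot\nu_C$. The point of skewness $t<\infty$ below
$\nu_C$ is denoted by $\nu_{C,t}$. Such valuations are called
quasimonomial, and divisorial when $t$ is rational. The root and the
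branch points are divisorial. The multiplicity $m$ extends to $\cV$. It
satisfies $m(\nu_{C,t})=m(C)$ for large $t$, and $m(\mu)$ divides
$m(\nu)$ when $\mu\le\nu$. The valuations of infinite multiplicity are
ends, called infinitely singular.

By a \emph{cone} we mean an open set $\{\nu'\ ;\ \nu'\wedge\nu>\mu\}$,
where $\mu<\nu$. We call $\mu$ its vertex. We write $\cD_p$ for the set
of divisorial valuations in $\cV_p$, and $\cD_X$ for the disjoint union
of the $\cD_p$ over the points of a surface $X$.

\subsection{Tree potentials}
A tree potential is a function $g:\cV\to[0,\infty]$ of the form
$g(\nu)=\int\mu\cdot\nu\,d\rho(\mu)$, with $\rho$ a finite positive
measure. It is finite at quasimonomial valuations, and $g(\nu_\fm)$ is
the mass of $\rho$. We write $\rho=\Delta g$, and $g_\nu$ for the
potential of the Dirac mass $\delta_\nu$. The following facts are
in~\cite[Section~5]{FJ}.
\begin{itemize}
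\item[(T1)] The map $g\mapsto\Delta g$ is well defined. It takes
  pointwise convergence on quasimonomial valuations to weak convergence.
\item[(T2)] Tree potentials are increasing, concave and continuous along
  segments issuing from the root. They are thus determined by their
  values on $\cD_p$. They form a convex cone which contains the
  nonnegative constants and is stable under arbitrary infima, taken on
  quasimonomial valuations.
\item[(T3)] For $\nu$ quasimonomial, $g(\nu)\le\alpha(\nu)g(\nu_\fm)$,
  with equality iff $\Delta g$ is supported on $\{\mu\ge\nu\}$.
\item[(T4)] The mass of a cone is the derivative of $g$ at its vertex in
  the direction of the cone. Hence two potentials that differ by a
  constant on a cone have the same Laplacian on that cone.
\end{itemize}
It is clear from the definition that $g(\mu)/\alpha(\mu)$ decreases as
$\mu$ increases. If $\nu$ has infinite skewness, dominated convergence
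gives
\begin{equation}\label{e-atom}
  \Delta g\{\nu\}=\lim_{\mu\nearrow\nu}g(\mu)/\alpha(\mu).
\end{equation}
The \emph{energy} of $g$ is $e(g)=\int g\,d\Delta g\in[0,\infty]$.

\subsection{Envelopes}
Let $b$ be a real-valued function on a subset of $\cD_p$. If $b$ is
dominated by some tree potential, then by~(T2) it is dominated by a
least one, which we denote by $P_p(b)$. For a function on a subset of
$\cD_X$, the notation $P_p(b)$ refers to its restriction to the
valuations centered at $p$.

\begin{Lemma}\label{L-finite}
If $b$ is defined on a finite set $F$, then $\Delta P_p(b)$ is supported
on finitely many divisorial valuations.
\end{Lemma}
\begin{proof}
Put $h=P_p(b)$. Let $\Gamma$ be the finite tree spanned by $F$ and
$\nu_\fm$. Take as vertices the root, the points of $F$ and the branch
points of $\Gamma$. They are all divisorial. Retract $\Delta h$ onto
$\Gamma$. Then split the mass on each edge between its two endpoints,
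preserving the mean value of $\alpha$. Let $h'$ be the potential of the
resulting measure.

If $\nu$ is a vertex, then $\mu\mapsto\mu\cdot\nu$ is invariant under
the retraction and affine on the edges. So $h'=h$ at the vertices. Now
$h'$ is also invariant under the retraction and affine on the edges,
whereas $h$ is increasing and concave. Thus $h'\le h$, and $h'=h$ by
minimality.
\end{proof}

\begin{Lemma}\label{L-gap}
Let $h\le h'$ be tree potentials whose Laplacians are supported on
finitely many divisorial valuations. Then, for any $\nu\in\cD_p$,
\begin{equation*}
  e(h')-e(h)\ge(h'(\nu)-h(\nu))^2/\alpha(\nu).
\end{equation*}
\end{Lemma}
\begin{proof}
The number $\mu\cdot\mu'-1$ is the length of
$[\nu_\fm,\mu]\cap[\nu_\fm,\mu']$. Hence the intersection product
extends to a positive semidefinite form on signed measures supported on
finite subsets of $\cD_p$. With $\sigma=\Delta h'-\Delta h$ we have
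$e(h')-e(h)=\sigma\cdot\sigma+2\int(h'-h)\,d\Delta h\ge\sigma\cdot\sigma$.
We conclude by the Cauchy-Schwarz inequality, since
$\sigma\cdot\delta_\nu=h'(\nu)-h(\nu)$ and
$\delta_\nu\cdot\delta_\nu=\alpha(\nu)$.
\end{proof}

\subsection{Polar parts}
If $\rho=\Delta g$, the \emph{polar part} $\rho^\infty$ of $\rho$ is its
restriction to $\{g=\infty\}$. We say that $\rho$ is \emph{polar} if
$\rho=\rho^\infty$. For example, $\delta_\nu$ is polar iff
$\alpha(\nu)=\infty$.

\begin{Lemma}\label{L-polar}
Let $g$, $g'$ be tree potentials with Laplacians $\rho$, $\rho'$.
\begin{itemize}
\item[(i)] For $t\ge g(\nu_\fm)$ we have
  $e(\min\{g,t\})\ge t\,\rho^\infty(\cV)$.
\item[(ii)] If $\rho^\infty=0$, then $\rho\{g'=\infty\}=0$.
\item[(iii)] If $g\le g'$, then $\rho^\infty\le\rho'$.
\end{itemize}
\end{Lemma}
\begin{proof}
For $t\ge g(\nu_\fm)$, it follows from~(T2) that $\{g>t\}$ is a disjoint
union of cones with vertices in $\{g\le t\}$. Each has positive mass, so
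there are countably many.

(i) Set $g_t=\min\{g,t\}$. By~(T4), $\Delta g_t$ vanishes on $\{g>t\}$.
So Fubini's theorem gives
$e(g_t)=\int g\,d\Delta g_t=\int g_t\,d\rho\ge t\,\rho^\infty(\cV)$.

(ii) Let $h_t$ be the potential of the restriction of $\rho$ to
$\{g\le t\}$. On that set $h_t\le g\le t$. On each of the cones above,
$h_t$ equals its value at the vertex. So $h_t\le t$ everywhere, and
$\int_{\{g\le t\}}g'\,d\rho=\int h_t\,d\rho'<\infty$. Now let
$t\to\infty$.

(iii) Fix $\lambda\in(0,1)$. The potentials
$k_t=\min\{g',\lambda g+t\}$ increase to $g'$. On $\{g>t/(1-\lambda)\}$
we have $k_t=\lambda g+t$, so $\Delta k_t\ge\lambda\rho^\infty$ for
large $t$ by~(T4). By~(T1) we get $\rho'\ge\lambda\rho^\infty$, and we
let $\lambda\to1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plurisubharmonic functions}\label{S-psh}
From now on, a \emph{current} is a positive closed current of bidegree
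$(1,1)$. We normalize $dd^c$ so that $dd^c\log|f|=[f=0]$. In local
coordinates we set $\beta=dd^c|z|^2$, and we write
$u^t=\max\{u,-t\}$.

\subsection{Tree transforms}
A quasimonomial valuation $\nu\in\cV_p$ can be evaluated on psh germs
at~$p$~\cite[Theorem~3.1]{FJ}. The number $\nu(u)$ is additive and
positively homogeneous in $u$, and extends the value of $\nu$ on
holomorphic germs. It satisfies
$\nu(\max\{u,v\})=\min\{\nu(u),\nu(v)\}$, and $\nu(u)\ge\nu(v)$ when
$u\le v+O(1)$. It is upper semicontinuous for convergence in $\Lloc$.
It depends only on $T=dd^cu$, and $T\mapsto\nu(T)$ is upper
semicontinuous for weak convergence, since a weakly convergent sequence
of currents has convergent local potentials.

By~\cite[Theorem~6.1]{FJ}, the function $\nu\mapsto\nu(T)$ defines a
tree potential $g_{T,p}$. Its Laplacian $\rho_{T,p}$ is the tree
measure, and its mass is the Lelong number of $T$ at $p$. We omit $p$
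when it is understood, and we say that $T$ \emph{represents} $\rho_T$.
For an analytic branch $C$, the same theorem asserts that
\begin{equation}\label{e-curve}
  \rho_T\{\nu_C\}\ge\lambda\,m(C)
  \quad\text{iff}\quad T\ge\lambda[C]\text{ near }p.
\end{equation}
If $u$ is locally bounded outside $p$, then
\begin{equation}\label{e-mass}
  (dd^cu)^2\{p\}\ge e(g_{u,p}),
\end{equation}
with equality when $e^u$ is H\"older continuous.
See~\cite[Proposition~8.5, Theorem~8.7]{FJ}.

\subsection{Pluripolar currents}
If $T$ is a current with local potential $u$, its \emph{pluripolar part}
is $T^\pp=\mathbf{1}_{\{u=-\infty\}}T$. It is closed, the current
$T-T^\pp$ puts no mass on pluripolar sets, and
\begin{equation}\label{e-local}
  dd^cu=dd^cu^t\quad\text{on the Borel set }\{u>-t\}.
\end{equation}
See~\cite{BT2},~\cite[Section~1]{BEGZ} and~\cite[Section~2]{McC}. We
call $T$ \emph{pluripolar} if $T=T^\pp$, and \emph{non-pluripolar} if
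$T^\pp=0$. A non-pluripolar current charges no curve. By Siu's
theorem~\cite{Siu}, its Lelong numbers vanish outside a countable set.

The following monotonicity property is known,
see~\cite[Proposition~2.9]{McC}. We include a short proof, which is used
again in Section~\ref{S-higher}.

\begin{Lemma}\label{L-mono}
If $u\le v+O(1)$ locally, then $(dd^cu)^\pp\ge(dd^cv)^\pp$.
\end{Lemma}
\begin{proof}
We may assume $u\le v$. Fix $\lambda\in(0,1)$. The functions
$w_t=\max\{u,\lambda v-t\}$ decrease to $u$, and $w_t=\lambda v-t$ on
the open set $\{v<-t/(1-\lambda)\}$. So
$dd^cw_t\ge\lambda(dd^cv)^\pp$. Let $t\to\infty$, then $\lambda\to1$,
and restrict to $\{u=-\infty\}\supset\{v=-\infty\}$.
\end{proof}

\subsection{Decreasing sequences}
Recall the convergence theorem of Bedford and Taylor~\cite{BT1}. If
$f_k$ and $w_k$ are psh and decrease to locally bounded psh functions
$f$ and $w$, then $f_k(dd^cw_k)^j\to f(dd^cw)^j$ weakly. It has the
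following substitute for unbounded functions.

\begin{Lemma}\label{L-conc}
Let $u$ be psh on an open subset of $\C^2$, with $dd^cu$ non-pluripolar.
Let $K$ be a compact subset, and let $(u_k)$ be a sequence of psh
functions decreasing to $u$.
\begin{itemize}
\item[(i)] We have
  $\displaystyle\lim_{t\to\infty}\limsup_{k\to\infty}
  \int_{K\cap\{u_k\le-t\}}dd^cu_k\wedge\beta=0$.
\item[(ii)] Suppose that the psh functions $v_k\le u_k$ also decrease to
  $u$, and that $u_k\le v_k+M$ on $K$ for a constant $M$. Then
  \begin{equation*}
    \lim_{k\to\infty}\int_K(u_k-v_k)\,dd^c(u_k+v_k)\wedge\beta=0.
  \end{equation*}
\end{itemize}
\end{Lemma}
The integrand in~(ii) is defined almost everywhere, as $dd^c(u_k+v_k)$
is non-pluripolar by Lemma~\ref{L-mono}.
\begin{proof}
Let $\eta\ge0$ be a test function equal to $1$ on $K$. We may assume
that $u_1\le0$ on its support.

(i) The function $\theta_t(u)=1+u^t-u^{t-1}$ takes values in $[0,1]$. It
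vanishes on $\{u\le-t\}$ and equals $1$ on $\{u\ge1-t\}$.
By~\eqref{e-local}, the integral in~(i) is at most
\begin{equation*}
  \int\eta\,dd^cu_k\wedge\beta
  -\int\eta\,\theta_t(u_k)\,dd^cu_k^t\wedge\beta.
\end{equation*}
By the convergence theorem and~\eqref{e-local}, this tends to
$\int\eta\,(1-\theta_t(u))\,dd^cu\wedge\beta$ as $k\to\infty$. The
latter tends to $\int\eta\,(dd^cu)^\pp\wedge\beta=0$ as $t\to\infty$.

(ii) Set $w_k=u_k+v_k$. On $K\cap\{w_k>-t\}$ we have $u_k=u_k^t$ and
$v_k=v_k^t$. So the integral is at most
\begin{equation*}
  \int\eta\,(u_k^t-v_k^t)\,dd^cw_k^t\wedge\beta
  +M\int_{K\cap\{w_k\le-t\}}dd^cw_k\wedge\beta.
\end{equation*}
For fixed $t$ the first term tends to zero. We conclude by applying~(i)
to the sequence $(w_k)$, which decreases to $2u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing excess singularities}\label{S-excess}
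This section is devoted to the local statement on which the
decomposition rests.

\begin{Thm}\label{T-local}
Let $D\subset\C^2$ be a ball, and let $w$ be psh near $\overline D$,
with $dd^cw$ non-pluripolar. Let $b:\cD_D\to\R$ satisfy
$b(\nu)\le\nu(w)$ for all $\nu$. Then there exists a psh function
$u\ge w$ on $D$ such that:
\begin{itemize}
\item $\limsup_{z\to\zeta}u(z)\le w(\zeta)$ for all
  $\zeta\in\partial D$;
\item $g_{u,p}=P_p(b)$ for all $p\in D$.
\end{itemize}
\end{Thm}

\begin{Remark}
The energies involved may be infinite. Take
$w=\sum_j2^{-j}\max\{\log|y|,8^j\log|x|\}$ near the origin. Then
$dd^cw$ is non-pluripolar, since $w$ is finite off the line $\{y=0\}$
and has generic Lelong number zero along it. But
$e(g_{w,0})\ge4^{-j}8^j$ for all $j$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T-local}]
Consider a finite set $F\subset\cD_D$, a function $c:F\to\R$, and a
continuous function $\phi$ on $\partial D$. Let $U[c,\phi]$ be the
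supremum of all psh functions $v$ on $D$ such that
\begin{equation}\label{e-comp}
  \nu(v)\ge c(\nu)\ \text{ for }\nu\in F,
  \qquad
  \limsup_{z\to\zeta}v(z)\le\phi(\zeta)\ \text{ for }\zeta\in\partial D.
\end{equation}
We postpone the proof of the next lemma.

\begin{Lemma}\label{L-green}
The function $U=U[c,\phi]$ is psh and satisfies~\eqref{e-comp}. It is
locally bounded outside the finite set $Z$ of centers of the valuations
in $F$, and
\begin{equation*}
  (dd^cU)^2=\sum_{q\in Z}e(P_q(c))\,\delta_q.
\end{equation*}
\end{Lemma}

Consider the functions $U[b|_F,\phi]$, where $F$ is finite and
$\phi\ge w$ on $\partial D$. They all dominate $w$, and they decrease
when $F$ increases and $\phi$ decreases. So we can choose an increasing
sequence $(F_k)$ and a decreasing sequence $(\phi_k)$ such that the
integrals over $D$ of the functions $u_k=U[b|_{F_k},\phi_k]$ tend to
their infimum over the whole family. Put $u=\lim u_k\ge w$.

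For any $F$ and $\phi$ as above, the functions
$U[b|_{F\cup F_k},\min\{\phi,\phi_k\}]$ decrease to a psh function which
is at most $u$ and has the same integral. It is therefore equal to $u$,
so that $u\le U[b|_F,\phi]$. As $F$ and $\phi$ are arbitrary, $u$
satisfies the boundary condition and $\nu(u)\ge b(\nu)$ for all $\nu$.
Hence $g_{u,p}\ge P_p(b)$ for all $p$. By Lemma~\ref{L-mono}, $dd^cu$ is
non-pluripolar.

Suppose that for some $p\in D$ and some $\mu\in\cD_p$,
\begin{equation*}
  \delta:=\mu(u)-P_p(b)(\mu)>0.
\end{equation*}
Define $c_k$ on $F_k\cup\{\mu\}$ by $c_k(\mu)=\mu(u)$ and $c_k=b$
elsewhere. Put $v_k=U[c_k,\phi_k]$. Since $u$ is a competitor in this
envelope and $c_k\ge b$, we have $u\le v_k\le u_k$. Thus $v_k$ also
decreases to $u$. If $d$ is the diameter of $D$, then
$u_k+\mu(u)\log(|z-p|/d)$ is another competitor, whence
\begin{equation}\label{e-sandwich}
  u_k+\mu(u)\log(|z-p|/d)\le v_k\le u_k.
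\end{equation}

Set $h_k=P_p(b|_{F_k})$ and $h_k'=P_p(c_k)$. Then $h_k\le h'_k$. We also
have $h_k\le P_p(b)$, so $h_k'(\mu)-h_k(\mu)\ge\delta$. The constraints
defining $u_k$ and $v_k$ agree at all points other than $p$. By
Lemmas~\ref{L-green},~\ref{L-finite} and~\ref{L-gap},
\begin{equation}\label{e-jump}
  (dd^cv_k)^2-(dd^cu_k)^2=(e(h_k')-e(h_k))\,\delta_p
  \ge\frac{\delta^2}{\alpha(\mu)}\,\delta_p.
\end{equation}
Choose a test function $\chi$ on $D$ equal to $1$ near $p$, and set
$K=\supp dd^c\chi$. As $u_k$ and $v_k$ are locally bounded outside a
finite set, their mixed products are well defined and
symmetric~\cite[Chapter~III, Section~4]{Dem}. Testing~\eqref{e-jump}
against $\chi$ gives
\begin{equation*}
  \frac{\delta^2}{\alpha(\mu)}
  \le\int(v_k-u_k)\,dd^c(u_k+v_k)\wedge dd^c\chi
  \le C\int_K(u_k-v_k)\,dd^c(u_k+v_k)\wedge\beta,
\end{equation*}
where $C$ depends only on $\chi$. Since $p\notin K$,
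\eqref{e-sandwich} bounds $u_k-v_k$ on $K$ uniformly in $k$. The right
hand side therefore tends to zero by Lemma~\ref{L-conc}~(ii). This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-green}]
Fix $q\in Z$. By Lemma~\ref{L-finite} we can write
$P_q(c)=\sum_i\lambda_ig_{\nu_i}$, a finite sum with $\lambda_i>0$ and
$\nu_i=\nu_{C_i,t_i}$. Let $f_i$ be the Taylor polynomial, of order at
least $m(C_i)t_i$, of an equation of $C_i$. The function
\begin{equation*}
  \psi_q=\sum_i\lambda_i
  \max\left\{m(C_i)^{-1}\log|f_i|,\ t_i\log|z-q|\right\}
\end{equation*}
is psh on $\C^2$ and locally bounded outside $q$, and its exponential is
locally H\"older continuous. Its tree transform at $q$ is
$\sum_i\lambda_i\min\{g_{\nu_{C_i}},t_i\}=P_q(c)$. Hence
$\sum_q\psi_q-A$ satisfies~\eqref{e-comp} for a large constant $A$.

The family defined by~\eqref{e-comp} is stable under maxima, and is
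bounded above by the harmonic extension of $\phi$. By Choquet's lemma,
the upper regularization $U^*$ is the limit in $\Lloc$ of an increasing
sequence in this family. By semicontinuity, $U^*$
satisfies~\eqref{e-comp}. So $U=U^*\ge\sum_q\psi_q-A$.

Replacing $U$ by its maximal majorant on a small ball in $D\setminus Z$,
as in~\cite[Proposition~9.1]{BT1}, preserves~\eqref{e-comp}. Thus
$(dd^cU)^2=0$ outside $Z$. Near $q\in Z$ we have $U\ge\psi_q+O(1)$, so
$g_{U,q}\le P_q(c)$, and equality holds by the definition of $P_q(c)$.
If $P_q(c)=0$, then $U$ is bounded near $q$ and there is no mass at $q$.
Otherwise~\eqref{e-mass} and Demailly's comparison
theorem~\cite[Chapter~III, Theorem~7.8]{Dem} yield
\begin{equation*}
  e(P_q(c))\le(dd^cU)^2\{q\}\le(dd^c\psi_q)^2\{q\}=e(P_q(c)).\qedhere
\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fixed part}\label{S-fixed}
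Let $X$ be a connected complex surface, countable at infinity, and let
$\theta$ be a smooth closed real $(1,1)$ form on $X$. The currents in
the class of $\theta$ are those of the form $\theta+dd^c\varphi\ge0$,
with $\varphi$ a $\theta$-psh function. Every current lies in some
class, and on a ball there is only one class. For $a:\cD_X\to\R$, let
$\cL(a)$ be the set of currents $T$ in the class of $\theta$ such that
$\nu(T)\ge a(\nu)$ for all $\nu\in\cD_X$.

\begin{Thm}\label{T-main}
Suppose $\cL(a)\ne\emptyset$. There is a unique pluripolar current $S$
such that:
\begin{itemize}
\item[(i)] $S\le T$ for every $T\in\cL(a)$;
\item[(ii)] $S+R\in\cL(a)$ for some non-pluripolar current $R$.
\end{itemize}
Moreover, $R$ can be chosen so that
\begin{equation}\label{e-main}
  g_{R,p}=P_p(a-g_S)\quad\text{for all }p\in X.
\end{equation}
\end{Thm}
We call $S$ the \emph{fixed part} of $\cL(a)$. For any $T\in\cL(a)$, the
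tree transform of $T-S$ at $p$ dominates $a-g_S$, hence $P_p(a-g_S)$.
So~\eqref{e-main} implies that $S+R$ minimizes all valuations over
$\cL(a)$ at once.

\begin{Cor}\label{C-lower}
Let $T$ be a non-pluripolar current on $X$. For each $p\in X$, let $h_p$
be a tree potential with $h_p\le g_{T,p}$. Then there is a
non-pluripolar current $R$ in the class of $T$ such that $g_{R,p}=h_p$
for all $p$. In particular, any nonnegative function on $X$ bounded by
the Lelong numbers of $T$ is the Lelong function of such a current.
\end{Cor}
\begin{proof}
Take $a=h_p$ on $\cD_p$. The fixed part is dominated by $T$, so it is
zero. The last assertion is the case of constant potentials.
\end{proof}

\begin{Remark}
Suppose $X$ is compact K\"ahler, the class is big, and $a=0$. Some
current in the class has analytic singularities, so $S$ is a divisor.
Its coefficient along a curve is the least generic Lelong number of a
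current in the class. Thus $S$ is the negative part of the Zariski
decomposition, as described in~\cite{Bou}. A resemblance between that
decomposition and the local theory was already noted
in~\cite[Remark~7.5]{FJ}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T-main}]
If $S$ and $S'$ both satisfy~(i) and~(ii), then $S\le S'+R'$ with $R'$
non-pluripolar, so $S\le S'$. This proves uniqueness.

Write $T_\varphi=\theta+dd^c\varphi$, and let $\Lambda$ be the set of
$\theta$-psh functions $\varphi$ with $T_\varphi\in\cL(a)$. It is stable
under maxima, addition of constants and limits in $\Lloc$. By Choquet's
lemma, it contains the regularized supremum of any subfamily that is
locally bounded above.

Choose a Hermitian form $\omega$ for which some element of $\cL(a)$ has
finite mass. Pick a sequence $\varphi_j\in\Lambda$ along which
$\int T_{\varphi_j}^\pp\wedge\omega$ tends to its infimum over
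$\Lambda$. After subtracting constants, we may assume that
$\varphi_j\le0$ on the $j$th set of a compact exhaustion of $X$. Then
$\varphi=(\sup_j\varphi_j)^*$ belongs to $\Lambda$, and it attains the
infimum by Lemma~\ref{L-mono}. Put $S=T_\varphi^\pp$.

If $\psi\in\Lambda$, the pluripolar part of $T_{\max\{\varphi,\psi\}}$
is dominated by both $S$ and $T_\psi^\pp$. Its mass is at least that of
$S$, so it equals $S$. Hence $S\le T_\psi^\pp$, which proves~(i).

Now choose a continuous function $\Phi\ge\varphi$ on $X$, and let $G$ be
the largest element of $\Lambda$ such that $G\le\Phi$. As
$G\ge\varphi$, we have $T_G^\pp=S$. So $T_G=S+R$ with $R$
non-pluripolar, which proves~(ii). Set $b=a-g_S$. Then
$b(\nu)\le\nu(R)$ for all $\nu$.

It remains to prove~\eqref{e-main} at a given point $p$. There is
nothing to do if $g_{R,p}=0$, so we may assume $G(p)=-\infty$. In a
coordinate ball around $p$, write $\theta=dd^c\sigma$ and
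$G+\sigma=s+w$, where $s$ and $w$ are psh potentials of $S$ and $R$.
Choose a smaller ball $D$ centered at $p$ such that the Lelong numbers
of $R$ vanish on $\partial D$, and so small that
\begin{equation}\label{e-small}
  \max_{\overline D}(G+\sigma)\le\min_{\overline D}(\Phi+\sigma).
\end{equation}
Apply Theorem~\ref{T-local} to $w$ and $b$. The resulting function $u$,
extended by $w$ outside $D$, is psh. So the function $G'$ equal to
$s+u-\sigma$ on $D$ and to $G$ elsewhere is $\theta$-psh.

We claim that $G'\in\Lambda$. The constraints hold at points of $D$ by
the choice of $u$, and they are unaffected outside $\overline D$. If
$\nu$ is centered on $\partial D$, then $\nu(R)=0$, so that
$a(\nu)\le\nu(S)\le\nu(T_{G'})$. This proves the claim. Further,
$G'\le\Phi$ by~\eqref{e-small} and the maximum principle. Hence
$G'\le G$. Since $u\ge w$, this forces $u=w$, and therefore
$g_{R,p}=g_{u,p}=P_p(b)$.
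\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polar measures}\label{S-polar}
According to~\eqref{e-curve}, an atom of the tree measure at a curve
valuation comes from a component of the current. We now show that the
same is true of the whole polar part. All tree transforms are taken at a
fixed point, the origin of a coordinate system.

\begin{Thm}\label{T-polar}
Let $g$ be a tree potential, $\rho=\Delta g$, and let $T$ be a current
with $g_T\ge g$. Then $\rho_{T^\pp}\ge\rho^\infty$.
\end{Thm}

\begin{proof}
We first show that $\rho_R^\infty=0$ when $R=dd^cw$ is non-pluripolar.
We work on a ball of radius less than one on which $w\le0$. For
$k\ge1$, set $w_k=\max\{w,k\log|z|\}$. These functions decrease to $w$,
are locally bounded outside the origin, and have tree transforms
$\min\{g_R,k\}$. Let $\chi\ge0$ be a test function equal to $1$ near the
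origin, and set $K=\supp dd^c\chi$. For large $k$,
Lemma~\ref{L-polar}~(i) and~\eqref{e-mass} give
\begin{equation*}
  k\,\rho_R^\infty(\cV)\le\int\chi\,(dd^cw_k)^2
  =\int w_k\,dd^cw_k\wedge dd^c\chi
  \le C\int_K|w_k|\,dd^cw_k\wedge\beta.
\end{equation*}
On $K$ we have $|w_k|\le C'k$. So, for any $t>0$,
\begin{equation*}
  \rho_R^\infty(\cV)\le\frac{Ct}{k}\int_Kdd^cw_k\wedge\beta
  +CC'\int_{K\cap\{w_k\le-t\}}dd^cw_k\wedge\beta.
\end{equation*}
The first integral is bounded in $k$. Letting $k\to\infty$ and then
$t\to\infty$, we obtain $\rho_R^\infty=0$ from Lemma~\ref{L-conc}~(i).

In general, write $T=T^\pp+R$. By Lemma~\ref{L-polar}~(iii),
$\rho^\infty\le\rho_{T^\pp}+\rho_R$. The measure $\rho^\infty$ is
carried by $\{g=\infty\}$, and $\rho_R$ does not charge this set by
Lemma~\ref{L-polar}~(ii). The result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
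\section{Representation of measures by currents}\label{S-repr}
We can now return to the two questions of Favre and Jonsson. Let $\rho$
be a finite positive measure on $\cV=\cV_0$, with potential $g$. For a
ball $B$ centered at the origin, let $\cL_B(\rho)$ be the set of
currents $T$ on $B$ with $g_{T,0}\ge g$. This is the set $\cL(a)$ for
the function $a$ equal to $g$ on $\cD_0$ and to zero elsewhere. When it
is not empty, we denote its fixed part by $S=S_B(\rho)$. Applying
Theorem~\ref{T-polar} to the current $S+R$ of Theorem~\ref{T-main}, we
see that
\begin{equation}\label{e-lower}
  \rho_S\ge\rho^\infty.
\end{equation}

\subsection{Existence}
\begin{Thm}\label{T-repr}
The measure $\rho$ is the tree measure of a psh germ iff there is a ball
$B$ with the following two properties.
\begin{itemize}
\item[(a)] There is a constant $C$ such that, for every finite set
  $F\subset\cD_0$, some effective real divisor $Z$ on $B$ of area at
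  most $C$ satisfies $\nu(Z)\ge g(\nu)$ for all $\nu\in F$.
\item[(b)] The tree measure of $S_B(\rho)$ is at most $\rho$.
\end{itemize}
Here~{\rm(a)} implies that $\cL_B(\rho)\ne\emptyset$, so that
$S_B(\rho)$ is defined.
\end{Thm}
\begin{proof}
Assume~(a). For each $F$, the currents on $B$ of mass at most $C$ with
$\nu(T)\ge g(\nu)$ for $\nu\in F$ form a nonempty weakly compact set.
These sets have the finite intersection property, so
$\cL_B(\rho)\ne\emptyset$. If~(b) also holds, then $g-g_S$ is a tree
potential. By~\eqref{e-main}, $S+R$ represents $\rho$.

Conversely, suppose that $u$ represents $\rho$ on a ball $B'$, and let
$B$ be a smaller ball. Pick $z_0\in B$ with $u(z_0)>-\infty$. Let $f_k$
maximize $|f(z_0)|$ among the holomorphic functions with
$\int_{B'}|f|^2e^{-2ku}\le1$. By Demailly's approximation theorem, the
functions $k^{-1}\log|f_k|$ are locally uniformly bounded above, and
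bounded below at $z_0$. Moreover
$\nu(f_k)\ge k\nu(u)-A(\nu)$, where $A(\nu)<\infty$ is the thinness.
See~\cite[Section~2.2, Proposition~3.12]{FJ}. The divisors
$k^{-1}[f_k=0]$ therefore have bounded area in $B$. After adding a line
through the origin, they satisfy the inequalities in~(a) as soon as
$k\ge\max_FA$. Finally $S_B(\rho)\le dd^cu$, which gives~(b).
\end{proof}

\subsection{Uniqueness}
A representable polar measure determines its current, up to a summand
which the valuations at the origin cannot see.

\begin{Cor}\label{C-rigid}
Suppose that $\rho$ is polar and is represented by a current on $B$.
Then $S_B(\rho)$ represents $\rho$. The currents on $B$ that represent
$\rho$ are exactly the sums $S_B(\rho)+T'$, where $T'$ is a current with
Lelong number zero at the origin.
\end{Cor}
\begin{proof}
If $T$ represents $\rho$, then $S\le T$, so $\rho_S\le\rho$. Equality
holds by~\eqref{e-lower}, and then $\rho_{T-S}=0$.
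\end{proof}

A current is \emph{extremal} if it spans an extremal ray in the cone of
currents on $B$. We say that a current represents a valuation $\nu$ if
it represents $\delta_\nu$.

\begin{Thm}\label{T-unique}
Let $\nu$ be an infinitely singular valuation and $B$ a ball centered at
the origin.
\begin{itemize}
\item[(i)] If $\alpha(\nu)=\infty$ and $\nu$ is represented on $B$, then
  exactly one extremal current on $B$ represents $\nu$. It is
  pluripolar, and is dominated by every current $T$ on $B$ with
  $g_T\ge g_\nu$.
\item[(ii)] If $\alpha(\nu)<\infty$, then infinitely many extremal
  currents on $B$ represent $\nu$.
\end{itemize}
\end{Thm}

\begin{Remark}
Suppose $\nu$ is given by a Puiseux series $\sum_{j\ge1}a_jx^{\beta_j}$,
with $a_j\ne0$ and $1<\beta_1<\beta_2<\cdots$. Let $m_j$ be the least
common denominator of $\beta_1,\dots,\beta_j$. Computing the contact of
the series with the conjugates of its truncations gives
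\begin{equation*}
  \alpha(\nu)=\beta_1+\sum_{j\ge1}\frac{\beta_{j+1}-\beta_j}{m_j}.
\end{equation*}
By~\cite[Proposition~6.9]{FJ}, $\nu$ is representable if
$\sum|a_j|^2\beta_jr^{2\beta_j}<\infty$ for some $r>0$. Favre and
Jonsson asked for further conditions on the $a_j$ that make the extremal
current unique. We see that the answer depends on the exponents alone.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T-unique}]
(i) By Corollary~\ref{C-rigid}, $S=S_B(\delta_\nu)$ represents $\nu$. If
$S=S_1+S_2$, then $\rho_{S_i}=c_i\delta_\nu$ with $c_1+c_2=1$. When
$c_i>0$ we have $S_i/c_i\in\cL_B(\delta_\nu)$. So $S_i\ge c_iS$ in all
cases, and equality must hold. Thus $S$ is extremal. Any extremal
current that represents $\nu$ dominates $S$, hence is proportional to
$S$, hence equals $S$.

(ii) Put $\alpha=\alpha(\nu)$. Then $g_\nu\le\alpha$, and the constant
$\alpha$ is the tree transform of $\alpha\log|z|$. By
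Corollary~\ref{C-lower}, some psh function $u$ on $B$ represents $\nu$.
For every $k$, the current
\begin{equation*}
  T_k=dd^c\max\{u,\ \alpha\log|x|+k\}
\end{equation*}
also represents $\nu$. It vanishes on the open set
$\Omega_k=\{x\ne0,\ u<\alpha\log|x|+k\}$.

Choose a continuous function $\eta>0$ on $B$ with
$\int\eta\,T_k\wedge\beta=1$. The currents $T$ with
$\int\eta\,T\wedge\beta\le1$ form a metrizable compact convex set whose
nonzero extreme points are extremal currents. By Choquet's theorem,
$T_k$ is the barycenter of a probability measure $\lambda$ on the
extreme points. The barycentric formula holds for upper semicontinuous
affine functions, see~\cite{Ph}. Hence
$\mu(T_k)=\int\mu(T)\,d\lambda(T)$ for every quasimonomial $\mu$.

Apply this to $\nu_\fm$ and to a sequence $\mu_j$ increasing to $\nu$.
We have $\mu_j(T)\le\alpha(\mu_j)\nu_\fm(T)$ for all $T$, with equality
for $T=T_k$. So equality holds for $\lambda$-almost every $T$, and then
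$\rho_T$ is a multiple of $\delta_\nu$ by~(T3). This multiple is
positive on a set of positive measure, and almost every $T$ vanishes on
$\Omega_k$. After rescaling, we obtain an extremal current that
represents $\nu$ and vanishes on $\Omega_k$.

The sets $\Omega_k$ increase to $\{x\ne0\}$. If only finitely many
extremal currents represented $\nu$, one of them would be supported on
the line $\{x=0\}$. It would then be a multiple of $[x=0]$, which is
absurd.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two inseparable valuations}\label{S-example}
The branches of a curve can be separated by shrinking the ball. We show
that this fails for pluripolar currents.

\begin{Thm}\label{T-example}
There exist distinct infinitely singular valuations $\nu'$, $\nu''$ of
infinite skewness with the following properties:
\begin{itemize}
\item $\delta_{\nu'}+\delta_{\nu''}$ is the tree measure of a psh germ;
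\item every psh germ $u$ with $g_u\ge g_{\nu'}$ or $g_u\ge g_{\nu''}$
  has Lelong number at least $2$.
\end{itemize}
In particular, neither $\nu'$ nor $\nu''$ is representable.
\end{Thm}

\begin{Remark}
The measure $\delta_{\nu'}$ thus satisfies condition~(a) of
Theorem~\ref{T-repr} on small balls, but never~(b). Indeed,
by~\eqref{e-lower} its fixed part has tree measure
$\delta_{\nu'}+\delta_{\nu''}$ on every small ball. Removing the curves
from the Siu decomposition of this current does not change its tree
measure. So in Corollary~\ref{C-lower} it is not enough to assume that
$T$ charges no curve.
\end{Remark}

We use an iteration in the style of Wermer~\cite{Wer}, see
also~\cite{Duj}. At each step the two branches are joined by a thin
neck, closer and closer to the origin. Write $B(r)$ for the open ball of
radius $r$, and $\Theta(T,r)$ for the mass of $T$ in $B(r)$ divided by
that of a line through the origin. As $r\to0$, $\Theta(T,r)$ decreases
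to the Lelong number of $T$.

\begin{Lemma}\label{L-force}
Let $A$ be an irreducible curve in $B(r)$ of multiplicity $2m$ at the
origin, and let $C$ be a branch of $A$ of multiplicity $m$. For any
$\eta>0$ there exists $\tau$ such that every current $T$ on $B(r)$ with
$\nu_{C,\tau}(T)\ge\tau$ satisfies $\Theta(T,r)>2-\eta$.
\end{Lemma}
\begin{proof}
Otherwise there are currents $T_j$ with $\nu_{C,j}(T_j)\ge j$ and
$\Theta(T_j,r)\le2-\eta$. Then $\nu_{C,t}(T_j)\ge t$ for $t\le j$. A
weak limit point $T$ satisfies $\Theta(T,r)\le2-\eta$ and
$\nu_{C,t}(T)\ge t$ for all $t$. By~\eqref{e-atom} and~\eqref{e-curve},
$T\ge m^{-1}[C]$ near the origin. As $A$ is irreducible, Siu's theorem
gives $T\ge m^{-1}[A]$. Hence $\Theta(T,r)\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-example}]
We construct polynomials $f_k$, starting with $f_0=xy$ and $m_0=1$, such
that:
\begin{itemize}
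\item[(1)] the germ of $f_k$ at the origin is reduced and has two
  branches $C'_k$, $C''_k$ of multiplicity $m_k$, tangent to $\{y=0\}$
  and $\{x=0\}$ respectively;
\item[(2)] for $k\ge1$, both branches lie in the same irreducible
  component of $\{f_k=0\}\cap B(r_k)$, for some $r_k\le1/k$.
\end{itemize}
Given $f_k$, we set
\begin{equation*}
  f_{k+1}=f_k^N\,(x+y-c)+\e\,(x+y)^M,\qquad m_{k+1}=Nm_k,
\end{equation*}
where $N$, $M$, $c\ne0$ and $\e\ne0$ are chosen in this order.

\smallskip
\emph{The branches.}
Let $N$ be a prime not dividing $m_k$. Let $M$ be a large integer prime
to $N$, and put $t_k=M/m_{k+1}-1$. We require that $t_k>1$, and that the
valuations $\mu'_k=\nu_{C'_k,t_k}$ and $\mu''_k=\nu_{C''_k,t_k}$ have
multiplicity $m_k$. For $k\ge1$ we also require that
$t_k\ge t_{k-1}+1$, and that $t_k$ exceeds the numbers $\tau$ given by
Lemma~\ref{L-force} for both branches, with $r=r_k$ and $\eta=1/k$.

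Since $M>2m_{k+1}$, the initial form of $f_{k+1}$ is a multiple of
$(xy)^{m_{k+1}}$. Let $C$ be a branch of $f_{k+1}$ tangent to $\{y=0\}$.
Restricting the equation to $C$ gives $N\nu_C(f_k)=M$. As
$m(C)\nu_C(f_k)$ is an integer, $N$ divides $m(C)$. On the other hand
$\nu_C(f_k)=m_k(\nu_C\cdot\nu_{C'_k}+1)$, so that
$\nu_C\cdot\nu_{C_k'}=t_k$. Hence $\nu_C\ge\mu'_k$, and $m_k$ divides
$m(C)$. Thus $m_{k+1}$ divides $m(C)$, so there is exactly one such
branch, and it is reduced. The same holds for the other tangent. This
proves~(1) for $f_{k+1}$, and shows that
\begin{equation}\label{e-nested}
  \nu_{C'_{k+1}}\ge\mu'_k,\qquad\nu_{C''_{k+1}}\ge\mu''_k.
\end{equation}

\smallskip
\emph{The neck.}
Choose $r_{k+1}\le1/(k+1)$ so small that in $B=B(r_{k+1})$ the zero set
of $f_k$ consists of two irreducible curves $C'_k$, $C''_k$, with
$df_k\ne0$ on them outside the origin. Fix $c$ so small that the line
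$L=\{x+y=c\}$ meets them transversely at points $q',q''\in B$. As
$\e\to0$, the current $[f_{k+1}=0]$ converges on $B$ to
$Z=N[C'_k]+N[C''_k]+[L]$.

Near $q'$, the functions $w=f_k$ and $s=(x+y-c)/(x+y)^M$ are
coordinates, in which the equation $f_{k+1}=0$ reads $w^Ns=-\e$. In a
fixed small bidisk $U'$ around $q'$, this curve is a graph over an
annulus, hence irreducible, for small $\e$. The same is true in a bidisk
$U''$ around $q''$. Let $A_\e$ be the irreducible component of
$\{f_{k+1}=0\}\cap B$ that meets $U'$.

Consider a limit $A$ of $[A_\e]$ along a sequence $\e\to0$. Since
$A\le Z$, it is a linear combination of the three irreducible curves in
$Z$. It equals $Z$ on $U'$, so $A\ge N[C'_k]+[L]$. Therefore $A_\e$
eventually meets $U''$. Then $A=Z$ on $U''$ as well, and so $A=Z$. We
conclude that the effective divisor $[f_{k+1}=0]-[A_\e]$ tends to zero.
An effective integral divisor through the origin has $\Theta\ge1$ at
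every radius, so this one avoids the origin for small $\e$. This
proves~(2).

\smallskip
\emph{The masses.}
Put $T_k=m_k^{-1}[f_k=0]$. Before choosing $\e$, fix $s_k\le2^{-k}$ with
$\Theta(T_k,s_k)\le2+2^{-k}$. As $\e\to0$, $T_{k+1}$ tends to
$T_k+m_{k+1}^{-1}[L]$. This limit puts no mass on spheres, and
$\Theta([L],\cdot)\le1$. So we can take $\e$ so small that, in addition,
\begin{equation}\label{e-theta}
  \Theta(T_{k+1},s_j)\le\Theta(T_k,s_j)+2/m_{k+1}
  \quad\text{for }0\le j\le k.
\end{equation}
This completes the construction.

\smallskip
\emph{Conclusion.}
By~\eqref{e-nested}, the sequences $(\mu'_k)$ and $(\mu''_k)$ are
increasing. Their limits $\nu'$ and $\nu''$ are distinct, and have
infinite skewness and infinite multiplicity.

Since $m_k\ge2^k$, it follows from~\eqref{e-theta} that the $T_k$ have a
weak limit point $T$ on $B(s_0)$, and that $T$ has Lelong number at most
$2$. For $k\ge j$ we have $\mu'_j(T_k)=t_j+1$. By semicontinuity
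$\mu'_j(T)\ge t_j+1$, so $\rho_T\{\nu'\}\ge1$ by~\eqref{e-atom}. The
same holds for $\nu''$. Hence $\rho_T=\delta_{\nu'}+\delta_{\nu''}$.

Finally, let $u$ be a psh germ with $g_u\ge g_{\nu'}$. Then
$\nu_{C'_k,t}(u)\ge t$ for $t\le t_k$. For large $k$, $u$ is defined on
$B(r_k)$, and our choice of $t_k$ gives $\Theta(dd^cu,r_k)>2-1/k$. So
the Lelong number of $u$ is at least $2$. The case of $\nu''$ is
symmetric.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher dimensions}\label{S-higher}
The comparison of masses does not depend on the tree structure. We use
it here to extend Corollary~\ref{C-lower} to a connected manifold $X$ of
dimension $n\ge2$, countable at infinity.

\subsection{Valuations}
Let $\cD_p$ be the set of divisorial valuations centered at $p$,
normalized by $\nu(\fm)=1$. They are evaluated on psh germs as
normalized generic Lelong numbers along the corresponding divisors. The
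resulting numbers have the properties listed in the first paragraph of
Section~2.1, see~\cite{BFJ}.

Given a real-valued function $c$ on a finite set $F\subset\cD_p$,
consider the graded sequence of ideals
\begin{equation*}
  \fa_m(c)=\{f\in\cO_p\ ;\ \nu(f)\ge m\,c(\nu)\text{ for all }\nu\in F\}.
\end{equation*}
They have finite colength. We set $P_p(c)(\nu)=\lim_m\nu(\fa_m(c))/m$,
and
\begin{equation*}
  e_p(c)=\lim_{m\to\infty}\frac{e(\fa_m(c))}{m^n}
  =\lim_{m\to\infty}\frac{n!}{m^n}\dim\cO_p/\fa_m(c).
\end{equation*}
Here $e(\fa)$ is the Samuel multiplicity, and the two limits agree
by~\cite[Theorem~3.8]{LM}. For a function $b$ on $\cD_p$, we let
$P_p(b)$ be the supremum of the $P_p(b|_F)$ over all finite sets $F$.
Clearly $P_p(b)\ge b$.

Suppose $v$ is psh and $\nu(v)\ge c(\nu)$ on $F$. By Demailly's
approximation theorem, the multiplier ideals of $v$ satisfy
$v\le m^{-1}\log|\cJ(mv)|+O(1)$ and $\nu(\cJ(mv))\ge m\nu(v)-A(\nu)$,
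where $A$ is the log discrepancy~\cite{BFJ}. So there is an integer
$m_0$, depending only on $c$, such that for each $m>m_0$,
\begin{equation}\label{e-dem}
  v\le m^{-1}\log|\fa_{m-m_0}(c)|+O(1)\quad\text{near }p.
\end{equation}
In particular, a psh germ whose values dominate $b$ has values that
dominate $P_p(b)$.

\subsection{Diffuse currents}
In local coordinates, let $\cE$ be the convex cone of psh functions that
lie locally, up to a constant, in the domain of definition $\cE_{n-1}$
of the Hessian operator $H(u)=(dd^cu)^{n-1}\wedge\beta$. We use the
following facts from~\cite{Lu,Hung,HP}.
\begin{itemize}
\item If $u\in\cE$, $v$ is psh and $u\le v+O(1)$, then $v\in\cE$.
\item The operator $H$ is local, extends the Bedford-Taylor product, and
  is continuous along decreasing sequences with limit in $\cE$.
\item We have $H(u)=H(u^t)$ on $\{u>-t\}$.
\end{itemize}
We call $u$ \emph{diffuse} if $u\in\cE$ and $H(u)$ does not charge
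$\{u=-\infty\}$. A current is diffuse if it has a diffuse potential in
some coordinates near each point. Thus $T^{n-1}$ is required to be well
defined and to put no mass on the polar set of $T$. Nothing is assumed
about $T^n$.

\begin{Thm}\label{T-higher}
Let $T$ be a diffuse current on $X$, and let $a:\cD_X\to\R$ satisfy
$a(\nu)\le\nu(T)$ for all $\nu$. Then there is a current $R$ in the
class of $T$ such that $\nu(R)=P_p(a)(\nu)$ for all $p\in X$ and all
$\nu\in\cD_p$.
\end{Thm}

\begin{proof}
We first collect the analogs of the lemmas used in
Section~\ref{S-excess}.

The proof of Lemma~\ref{L-mono}, with $H$ in place of $dd^c$, shows that
$v$ is diffuse if $u\le v+O(1)$ and $u$ is diffuse. A diffuse function
cannot have Lelong numbers at least $\gamma>0$ along a smooth piece of
curve $\{z'=0\}$. Indeed it would then be at most
$\gamma\log|z'|+O(1)$, and $H(\log|z'|)=[z'=0]\wedge\beta$. By Siu's
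theorem, its Lelong numbers vanish outside a countable set.
Lemma~\ref{L-conc} holds for diffuse $u$, with the same proof, when each
measure $dd^cv\wedge\beta$ is replaced by $H(v)$.

Next, define $U=U[c,\phi]$ by~\eqref{e-comp}. Each ideal $\fa_m(c)$ at a
point $q\in Z$ is generated by polynomials without common zeros outside
$q$. The corresponding functions $m^{-1}\log|\fa_m(c)|$ can replace
$\psi_q$ in the proof of Lemma~\ref{L-green}. So $U$
satisfies~\eqref{e-comp}, it is locally bounded and maximal outside $Z$,
and $U\ge m^{-1}\log|\fa_m(c)|+O(1)$ near $q$ for every $m$. It also
satisfies~\eqref{e-dem}. The Monge-Amp\`ere mass of $\log|\fa|$ at $q$
is $e(\fa)$, so the comparison theorem gives
\begin{equation*}
  (dd^cU)^n=\sum_{q\in Z}e_q(c)\,\delta_q.
\end{equation*}

We can now prove Theorem~\ref{T-local} in dimension $n$, for diffuse
$w$. Construct $u_k$ and $u$ as before. Suppose that
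$\delta=\mu(u)-P_p(b)(\mu)>0$, and construct $c_k$ and $v_k$ as before.
At the point $p$, write $\fa_m=\fa_m(b|_{F_k})$ and
$\fa'_m=\fa_m(c_k)\subset\fa_m$. For large $m$ there exists
$f\in\fa_m$ with $\mu(f)\le m(\mu(u)-\delta/2)$. Multiplication by $f$
maps $\cO_p$ to $\fa_m/\fa'_m$, and $\mu\ge m\delta/2$ on its kernel.
By Izumi's inequality, $\mu\le\kappa\operatorname{ord}_p$ for a constant
$\kappa$ depending only on $\mu$. So the elements of the kernel vanish
to order at least $m\delta/2\kappa$. Counting dimensions, we get
\begin{equation*}
  e_p(c_k)-e_p(b|_{F_k})\ge(\delta/2\kappa)^n\quad\text{for all }k.
\end{equation*}
On the other hand, with $\chi$ and $K$ as before, the left hand side
equals
\begin{equation*}
  \int(v_k-u_k)\sum_{i=0}^{n-1}(dd^cu_k)^i\wedge(dd^cv_k)^{n-1-i}
  \wedge dd^c\chi
  \le C\int_K(u_k-v_k)\,H(u_k+v_k).
\end{equation*}
This tends to zero by~\eqref{e-sandwich} and the analog of
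Lemma~\ref{L-conc}~(ii), which is a contradiction.

Finally, write $T=\theta+dd^c\varphi$ and choose a continuous function
$\Phi\ge\varphi$. Let $G$ be the largest $\theta$-psh function below
$\Phi$ whose values dominate $a$. As $G\ge\varphi$, the current
$R=\theta+dd^cG$ is diffuse. The last two paragraphs of the proof of
Theorem~\ref{T-main}, with $S=0$, show that $R$ has the required values
at every point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
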